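\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\sF}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Regular foliations by curves on rationally connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Touzet conjectured that every regular foliation on a rationally connected manifold is a fibration with rationally connected fibers. We prove this for foliations by curves, in every dimension, if the anticanonical bundle has a positively curved singular metric with trivial multiplier ideal. This includes manifolds of semipositive Ricci curvature and manifolds of klt Calabi--Yau type.

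The proof rests on an existence theorem that also holds for singular foliations: under the same positivity assumption, a foliation by non-rational curves has a holomorphic affine structure along its leaves. We construct it by correcting the Levi-Civita connection of the leafwise Poincar\'e metric with an $L^2$ estimate.

We also show that the unrestricted conjecture implies a statement about involutions of bidisc quotients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By work of Bogomolov--McQuillan and Kebekus--Sol\'a Conde--Toma, a regular foliation whose tangent bundle is ample on one curve is a fibration with rationally connected fibers \cite[Thm.~2]{KST07}. Touzet conjectured that the same conclusion holds for \emph{every} regular foliation on a rationally connected projective manifold; see \cite{Dru17, FMST26}. This is known for surfaces \cite{Bru97}, for rational homogeneous spaces \cite{LP16}, for weak Fano manifolds \cite{Dru17}, and in codimension one on threefolds with nef anticanonical class \cite{Fig22}.

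The results just listed that hold in arbitrary dimension require $-K_X$ to be nef and big. For foliations by curves, we replace this by a condition which implies neither nefness nor bigness.

\begin{defn}
A real linear combination of line bundles on a complex projective manifold is \emph{klt-positive} if it has a singular hermitian metric whose local weights $\chi$ are plurisubharmonic, with $e^{-\chi}$ locally integrable.
\end{defn}

Here a frame of weight $\chi$ has squared norm $e^{-\chi}$. The bundle $-K_X$ is klt-positive if $X$ has a K\"ahler metric of semipositive Ricci curvature. It is also klt-positive if there is a klt pair $(X,\Delta)$ with $K_X+\Delta\equiv 0$, and so in particular if $X$ is of Fano type.

\begin{thm}\label{thm:touzet}
Let $X$ be a rationally connected complex projective manifold such that $-K_X$ is klt-positive. Then every regular foliation by curves on $X$, that is, every line subbundle of $T_X$, is the relative tangent bundle of a smooth morphism with fibers $\P^1$.
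\end{thm}

We deduce this from a statement which needs neither rational connectedness nor regularity. For a saturated subsheaf $\sF\subset T_X$ of rank one, write $K_\sF=\sF^*$. A \emph{foliated affine structure} is a holomorphic partial connection $\nabla:\sF\to\sF\otimes K_\sF$ along $\sF$. We say that $\sF$ is a \emph{foliation by rational curves} if a general point of $X$ lies on a rational curve tangent to $\sF$.

\begin{thm}\label{thm:affine}
Let $\sF$ be a possibly singular foliation by curves on a complex projective manifold $X$, and assume that it is not a foliation by rational curves. If $tK_\sF-K_X$ is klt-positive for some $0\le t<1$, then $\sF$ has a foliated affine structure. If in addition $\sF$ is regular, then all Chern numbers of $X$ vanish.
\end{thm}

The theorem is false for $t=1$. It is also false if ``klt-positive'' is replaced by ``effective''. Examples are given in Section~\ref{sec:examples}.

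Theorem~\ref{thm:touzet} has the following consequence in higher rank.

\begin{cor}\label{cor:higher}
Let $X$ be as in Theorem~\ref{thm:touzet}, and let $\sF$ be a regular foliation of any rank which is spanned at a general point by its line subbundles. Then $\sF$ is induced by a smooth morphism with rationally connected fibers.
\end{cor}

These results do not settle Touzet's conjecture. They leave open arbitrary foliations of higher rank, and manifolds whose anticanonical class is not klt-positive; a nef class need not be klt-positive. Proposition~\ref{prop:conic} describes a concrete problem that any proof of the full conjecture has to solve, already in dimension three.

\subsection{Outline of the paper}

The Poincar\'e metric of the leaves defines a connection along $\sF$ which is not holomorphic. To make it holomorphic we have to solve a $\dbar$-equation with values in $K_\sF$. By a theorem of Brunella, the Poincar\'e metric gives $K_\sF$ a plurisubharmonic weight $\varphi$, which we use in the $L^2$ estimate. The curvature of $\varphi$ may be degenerate, and $e^{-\varphi}$ need not be integrable. Neither matters here. The right-hand side of the equation is a contraction of that same curvature, and by the Liouville equation its squared norm is at most $e^{\varphi}$. This cancels the singularity of the weight.

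The estimate is proved in Section~\ref{sec:estimate}. Section~\ref{sec:leaves} collects the facts on uniformization that we need. Theorem~\ref{thm:affine} is proved in Section~\ref{sec:affine}, and Theorem~\ref{thm:touzet} and Corollary~\ref{cor:higher} in Section~\ref{sec:touzet}. The sources of the methods are listed in Section~\ref{sec:attr}.

\section{An $L^2$ estimate for derivatives of plurisubharmonic functions}
\label{sec:estimate}

In this section $U$ is a connected Stein manifold with a local biholomorphism $z:U\to\C^n$, and $d\lambda$ is the pull-back of Lebesgue measure. Plurisubharmonic (psh) functions are not identically $-\infty$. We use H\"ormander's theorem in the following form.

\begin{fact}[{\cite[\S\S4--5]{Dem82}}]\label{fact:L2}
Let $\Omega\subset U$ be a Stein open set. Let $\psi_1,\psi_2$ be psh on $\Omega$, with $\psi_1$ smooth. Let $u=\sum u_k\,d\bar z_k$ be a smooth $\dbar$-closed form and $H\ge0$ a measurable function such that
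$$
\Bigl|\sum_k u_k\bar\xi_k\Bigr|^2\le H\sum_{j,k}\frac{\partial^2\psi_1}{\partial z_j\partial\bar z_k}\,\xi_j\bar\xi_k
\qquad\text{for all }\xi\in\C^n.
$$
If $He^{-\psi_1-\psi_2}$ is integrable, there is a function $w$ with $\dbar w=u$ and
$$
\int_\Omega|w|^2e^{-\psi_1-\psi_2}\,d\lambda\le\int_\Omega He^{-\psi_1-\psi_2}\,d\lambda .
$$
\end{fact}

We will regularize a weight that may have poles. The next lemma controls the error. Fix a smooth radial probability density $\rho$ supported in the unit ball of $\C^N$, and let $\rho_r$ be its rescaling to the ball of radius $r$.

\begin{lem}\label{lem:harnack}
Let $\Phi$ be psh near a compact set $Q\subset\C^N$, and let $S_r(p)$ be the maximum of $\Phi$ on the closed ball $\bar B(p,r)$. There are constants $C,r_0>0$ such that
$$
0\le S_r(p)-(\Phi*\rho_r)(p)\le C\qquad\text{for all }p\in Q,\ 0<r\le r_0 .
$$
\end{lem}

\begin{proof}
Choose $q\in\bar B(p,r)$ with $\Phi(q)=S_r(p)$. We have $B(p,r)\subset B(q,2r)\subset B(p,3r)$. Apply the submean inequality on $B(q,2r)$, and note that $S_{3r}(p)-\Phi\ge0$ there. Writing $\operatorname{av}$ for the average, we get
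$$
S_{3r}(p)-S_r(p)\ \ge\ \operatorname{av}_{B(q,2r)}\bigl(S_{3r}(p)-\Phi\bigr)\ \ge\ 2^{-2N}\operatorname{av}_{B(p,r)}\bigl(S_r(p)-\Phi\bigr).
$$
As $\rho$ is bounded, $S_r(p)-(\Phi*\rho_r)(p)$ is therefore at most a fixed multiple of $S_{3r}(p)-S_r(p)$. Since $S_r(p)$ is convex in $\log r$, this difference is at most $S_{3r_0}(p)-S_{r_0}(p)$. The latter is bounded on $Q$, because $\Phi$ is locally bounded above and $S_{r_0}$ dominates the continuous function $\Phi*\rho_{r_0}$.
\end{proof}

\begin{prop}[Holomorphic approximation of a derivative]\label{prop:estimate}
Let $v$ be a holomorphic vector field on $U$, let $\varphi$ and $\chi$ be psh, and let $0<\delta\le1$. Assume that $e^{-\chi}$ is locally integrable and that, in the sense of distributions,
\begin{equation}\label{eq:liouville}
f:=v(\varphi)\in L^\infty_{\rm loc}(U)\qquad\text{and}\qquad v\bar v(\varphi)=e^{\varphi}.
\end{equation}
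If $I:=\int_Ue^{(1-\delta)\varphi-\chi}\,d\lambda$ is finite, then there is a holomorphic function $a$ on $U$ such that
$$
\int_U|f-a|^2e^{-\delta\varphi-\chi}\,d\lambda\le I/\delta .
$$
\end{prop}

\begin{proof}
Fix a Stein open set $\Omega\Subset U$. Let $\gamma_s$ be the local flow of $v$, and set
$$
\Phi(s,x):=\varphi(\gamma_s(x)).
$$
This function is psh near $\{0\}\times\overline\Omega$ in $\C\times U$. The map $(s,x)\mapsto\gamma_s(x)$ is a submersion which sends $\partial_s$ to $v$. Hence
$$
\partial_s\Phi=f(\gamma_s(x)),\qquad \partial_s\partial_{\bar s}\Phi=e^{\Phi}.
$$
For small $r$, use the local coordinates $(s,z)$ to define the smooth psh function $\Phi_r:=\Phi*\rho_r$ and the maximum $S_r$ of Lemma~\ref{lem:harnack}. Near $\overline\Omega$, put
$$
\varphi_r:=\Phi_r(0,\cdot),\qquad f_r:=\partial_s\Phi_r(0,\cdot),\qquad m_r:=S_r(0,\cdot).
$$
Both $\varphi_r$ and $m_r$ decrease to $\varphi$ at every point as $r\to0$. The function $f_r$ is an average of compositions of $f$ with local biholomorphisms which tend to the identity. So the $f_r$ are uniformly bounded and converge to $f$ in $L^1(\Omega)$. Finally,
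$$
\partial_s\partial_{\bar s}\Phi_r(0,\cdot)=(e^\Phi*\rho_r)(0,\cdot)\le e^{m_r}.
$$

The Cauchy--Schwarz inequality for the Levi form of $\Phi_r$ now gives
$$
\Bigl|\sum_k\frac{\partial f_r}{\partial\bar z_k}\,\bar\xi_k\Bigr|^2\le e^{m_r}\sum_{j,k}\frac{\partial^2\varphi_r}{\partial z_j\partial\bar z_k}\,\xi_j\bar\xi_k .
$$
Apply Fact~\ref{fact:L2} with $u=\dbar f_r$, $\psi_1=\delta\varphi_r$, $\psi_2=\chi$ and $H=e^{m_r}/\delta$. Subtracting the solution from $f_r$, we obtain $a_r\in\O(\Omega)$ with
\begin{equation}\label{eq:approx}
\int_\Omega|f_r-a_r|^2e^{-\delta\varphi_r-\chi}\,d\lambda\le\frac1\delta\int_\Omega e^{m_r-\varphi_r}\,e^{(1-\delta)\varphi_r}\,e^{-\chi}\,d\lambda .
\end{equation}
The first factor on the right is uniformly bounded by Lemma~\ref{lem:harnack}. It tends to $1$ wherever $\varphi>-\infty$, hence almost everywhere. The second factor is uniformly bounded because $\delta\le1$. By dominated convergence, the right-hand side of \eqref{eq:approx} has a limit, which is at most $I/\delta$.

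The weights $e^{-\delta\varphi_r-\chi}$ have a common positive lower bound on $\Omega$. So the $a_r$ are bounded in $L^2(\Omega)$. Along a suitable sequence $r\to0$, they converge locally uniformly to some $a_\Omega\in\O(\Omega)$, and $f_r\to f$ almost everywhere. Fatou's lemma gives
$$
\int_\Omega|f-a_\Omega|^2e^{-\delta\varphi-\chi}\,d\lambda\le I/\delta .
$$
This bound is independent of $\Omega$. Let $\Omega$ run through an exhaustion of $U$, extract a locally uniformly convergent subsequence of the $a_\Omega$, and apply Fatou's lemma once more.
\end{proof}

\section{Uniformization of the leaves}
\label{sec:leaves}

Let $\sF$ be a foliation by curves on a projective manifold $X$ of dimension $n$. The sheaf $\sF$ is invertible. It is a subbundle of $T_X$ on an open set $X^\circ$ whose complement has codimension at least two.

\begin{notation}
A foliated affine structure is described by the holomorphic functions $a_v$ with $\nabla_vv=a_v\,v$, where $v$ runs through the local generators of $\sF$. A collection of functions $a_v$ arises in this way if and only if
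\begin{equation}\label{eq:rule}
a_{gv}=g\,a_v+v(g)\qquad\text{for every holomorphic unit }g.
\end{equation}
\end{notation}

For $x\in X^\circ$, let $\widetilde L_x$ be the universal cover of the leaf through $x$ in the sense of \cite[\S4]{Bru10}. For regular foliations this is the usual universal cover; in general, certain ends of the leaf are filled in first. If $T$ is a small transversal, the surfaces $\widetilde L_x$, $x\in T$, are the fibers of a holomorphic submersion $U_T\to T$. A small flow box around $T$ embeds into $U_T$ over $T$.

Normalize the Poincar\'e metric of the unit disc $\D$ as $2|d\zeta|^2/(1-|\zeta|^2)^2$. Give each leaf covered by $\D$ the induced metric, and all other leaves the zero metric. For a local generator $v$ of $\sF$, set
$$
\varphi_v:=\log\|v\|^2\quad\text{on }X^\circ,\qquad\text{so that}\qquad\varphi_{gv}=\varphi_v+\log|g|^2 .
$$

\begin{fact}[{Brunella, \cite[Thm.~6.1 and \S8]{Bru10}}]\label{fact:brunella}
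If $\sF$ is not a foliation by rational curves, then one of the following holds.
\begin{enumerate}
\item (Parabolic case.) Every $\widetilde L_x$ is isomorphic to $\C$, and $U_T\cong T\times\C$ over $T$ for every small transversal $T$.
\item (Hyperbolic case.) Some $\widetilde L_x$ is isomorphic to $\D$, and the functions $\varphi_v$ are psh.
\end{enumerate}
\end{fact}

In the hyperbolic case the $\varphi_v$ extend as psh functions across $X\setminus X^\circ$. In particular, they are locally bounded above on all of $X$.

\begin{lem}\label{lem:koebe}
In the hyperbolic case, $\varphi_v$ satisfies \eqref{eq:liouville} on $X^\circ$. The functions $f_v:=v(\varphi_v)$ obey the rule \eqref{eq:rule}.
\end{lem}

\begin{proof}
The second claim follows from $\varphi_{gv}=\varphi_v+\log|g|^2$. For the first, choose a flow box with coordinates $(\zeta,y)$, where $|\zeta|<2\varepsilon$ and $v=\partial_\zeta$. Since $\varphi_v$ is locally integrable, almost every plaque lies in a hyperbolic leaf. Such a plaque lifts to an injective holomorphic map $h:\{|\zeta|<2\varepsilon\}\to\D$, and on the plaque
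$$
\varphi_v=\log\frac{2|h'|^2}{(1-|h|^2)^2}.
$$
Differentiating gives $\partial_\zeta\partial_{\bar\zeta}\varphi_v=e^{\varphi_v}$.

Let $|\zeta_0|<\varepsilon$. After composing with an automorphism of $\D$ we may assume $h(\zeta_0)=0$. Then $\partial_\zeta\varphi_v(\zeta_0)=h''(\zeta_0)/h'(\zeta_0)$. By Bieberbach's inequality for the second coefficient of a univalent function, this has absolute value at most $4/\varepsilon$. The bound does not depend on the plaque. By Fubini's theorem, these plaquewise statements give \eqref{eq:liouville} in the sense of distributions.
\end{proof}

\section{Proof of Theorem~\ref{thm:affine}}
\label{sec:affine}

We treat the two cases of Fact~\ref{fact:brunella} separately and then turn to the Chern numbers. The positivity assumption is needed only in the hyperbolic case.

\subsection{The parabolic case}

Embed a small flow box into $U_T\cong T\times\C$ and project to $\C$. This gives a holomorphic function $h$ which is injective on each plaque. For a local generator $v$, set
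$$
a_v:=v(v(h))/v(h).
$$
On each plaque, $h$ is unique up to composition with an affine automorphism of $\C$. So $a_v$ does not depend on the choices made. It is holomorphic and satisfies \eqref{eq:rule}.

\subsection{The hyperbolic case: construction on an affine open set}

Fix a metric on $tK_\sF-K_X$ as in the definition of klt-positivity. A local generator $v$ of $\sF$ and local coordinates $z$ determine frames of $K_\sF$ and $-K_X$, hence a weight $\chi_{v,z}$. If $z'$ is another system of coordinates and $J=\det(\partial z/\partial z')$, then
$$
\chi_{gv,z'}=\chi_{v,z}+t\log|g|^2-\log|J|^2 .
$$
It follows that the expressions
$$
\mu:=e^{t\varphi_v-\chi_{v,z}}\,d\lambda(z)
$$
define a measure on $X$. It is finite, since $t\ge0$, $\varphi_v$ is locally bounded above, and $e^{-\chi_{v,z}}$ is locally integrable.

Choose a nonempty affine Zariski-open set $U\subset X^\circ$ which carries a generator $v$ of $\sF$ and an \'etale morphism $z:U\to\C^n$. By Lemma~\ref{lem:koebe}, Proposition~\ref{prop:estimate} applies with
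$$
\varphi=\varphi_v,\qquad\chi=\chi_{v,z},\qquad\delta=1-t,\qquad I=\mu(X).
$$
We obtain a holomorphic function $a_v$ on $U$ with
\begin{equation}\label{eq:global}
\int_U|f_v-a_v|^2e^{-\varphi_v}\,d\mu\le\frac{\mu(X)}{1-t}.
\end{equation}
Via \eqref{eq:rule}, it defines a foliated affine structure on $U$. Since $f_v$ and $a_v$ obey the same rule, we have $f_{gv}-a_{gv}=g(f_v-a_v)$. The integrand in \eqref{eq:global} is therefore independent of the generator used to compute it.

\subsection{The hyperbolic case: extension to $X$}

Let $p\in X^\circ\setminus U$. Choose a generator $v'$ of $\sF$ and coordinates $z'$ near $p$, and let $V$ be a sufficiently small neighborhood of $p$. The function $a_{v'}$ is holomorphic on $V\cap U$. By \eqref{eq:global},
$$
\int_{V\cap U}|f_{v'}-a_{v'}|^2\,e^{-(1-t)\varphi_{v'}-\chi_{v',z'}}\,d\lambda(z')<\infty .
$$
The exponential has a positive lower bound, and $f_{v'}$ is bounded by Lemma~\ref{lem:koebe}. So $a_{v'}$ is square integrable. It therefore extends holomorphically across the analytic set $V\setminus U$.

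This gives a foliated affine structure on $X^\circ$. Its coefficients extend across $X\setminus X^\circ$, which has codimension at least two, and \eqref{eq:rule} continues to hold. The first assertion of Theorem~\ref{thm:affine} is proved.

\subsection{Vanishing of the Chern numbers}

Assume that $\sF$ is regular. The normal bundle $N=T_X/\sF$ has rank $n-1$ and carries Bott's partial connection along $\sF$. Together with the affine structure, this gives a holomorphic partial connection on $E:=\sF\oplus N$. Hence the Atiyah class of $E$ maps to zero in $H^1(X,K_\sF\otimes\End E)$, and so it lifts to $H^1(X,N^*\otimes\End E)$.

Every Chern number of $E$ is computed by an invariant polynomial of degree $n$ in the Atiyah class. The resulting class lies in the image of
$$
H^n(X,\Lambda^nN^*)\to H^n(X,K_X),
$$
and $\Lambda^nN^*=0$. Since $E$ and $T_X$ have the same Chern classes, all Chern numbers of $X$ vanish. \qed

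\subsection{Attributions}\label{sec:attr}

The deep input is Brunella's work on covering tubes, which builds on results of Il'yashenko, Nishino and Yamaguchi. The parabolic case is a direct consequence of it. For smooth weights, the use of H\"ormander's theorem in Proposition~\ref{prop:estimate} is the computation behind Berndtsson's positivity theorem \cite{Ber09}, a complex analogue of the Brascamp--Lieb inequality. Lemma~\ref{lem:harnack} is a standard Harnack-type estimate. The vanishing of the Chern numbers is Bott's argument \cite{BB72}.

Foliated affine structures and their index formulas were studied by Deroin and Guillot, who proved existence on manifolds with $c_1(X)=0$, among others \cite{DG23}. If $K_\sF$ is semiample, Koll\'ar's vanishing theorem offers another approach. On manifolds of klt Calabi--Yau type, numerical semiampleness of nef divisors is asserted in the recent preprint \cite{OAI26}. We do not use that result. It has no analogue for semipositive Ricci curvature, where even $-K_X$ need not be semiample \cite{Bru10b}.

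\section{Proof of Theorem~\ref{thm:touzet} and Corollary~\ref{cor:higher}}
\label{sec:touzet}

We use the following form of Reeb stability.

\begin{fact}[{\cite[\S5]{KST07}}]\label{fact:reeb}
If a regular foliation on a projective manifold has a compact, rationally connected leaf, then it is induced by a proper submersion with rationally connected fibers.
\end{fact}

\subsection{Proof of Theorem~\ref{thm:touzet}}

Let $\sF\subset T_X$ be a line subbundle. Since $X$ is rationally connected, $\chi(X,\O_X)=1$. By Hirzebruch--Riemann--Roch, some Chern number of $X$ is nonzero. Theorem~\ref{thm:affine}, with $t=0$, shows that there is a rational curve tangent to $\sF$. As $\sF$ is regular, this curve is smooth and is a leaf. Now apply Fact~\ref{fact:reeb}. \qed

\subsection{Proof of Corollary~\ref{cor:higher}}

Let $\sF_1,\dots,\sF_k\subset\sF$ be line subbundles which span $\sF$ at a general point. By Theorem~\ref{thm:touzet}, each is the relative tangent bundle of a smooth $\P^1$-fibration. Call two points equivalent if they are joined by a chain of fibers of these fibrations. By \cite[IV.4.16]{Kol96}, there is a proper morphism, defined on a dense open subset of $X$, whose fibers are equivalence classes.

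A general fiber $L$ is smooth and rationally chain connected, hence rationally connected. It lies in a leaf of $\sF$, because the connecting curves are tangent to $\sF$. Its tangent bundle contains every $\sF_i|_L$, so $\dim L$ equals the rank of $\sF$. Thus $L$ is a compact leaf, and Fact~\ref{fact:reeb} applies. \qed

\section{Examples and a test case}
\label{sec:examples}

The first two examples show that the hypotheses of Theorem~\ref{thm:affine} are needed. In both, $C=\Gamma\backslash\D$ is a curve of genus $g\ge2$, and $\chi(X,\O_X)=1-g\ne0$.

\begin{example}
Let $X=C\times\P^1$, foliated by the curves $C\times\{p\}$. Then $K_\sF-K_X$ is the pull-back of $\O_{\P^1}(2)$, which is semipositive. So the theorem fails for $t=1$.
\end{example}

\begin{example}
Let $X=\Gamma\backslash(\D\times\P^1)$, with the diagonal action, foliated by the images of the discs $\D\times\{w\}$. The invariant form $d\zeta\wedge dw/(\zeta-w)^2$ shows that $-K_X\sim2S$, where $S$ is the image of the diagonal. So it is not enough that $-K_X$ be effective.
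\end{example}

When the Chern numbers do vanish, regular foliations can be plentiful.

\begin{example}
Let $v\in H^0(\P^m,T_{\P^m}(d))$, $d\ge0$, have finitely many zeros, and let $s\in H^0(\P^m,\O(d))$ vanish at none of them. Let $E$ be an elliptic curve with a nonzero vector field $\partial$. Then $v+s\partial$ defines a regular foliation on $\P^m\times E$.
\end{example}

We close with a construction that indicates what is at stake without any assumption on $K_X$. Let $Z=\Gamma\backslash\D^2$, where $\Gamma\subset\Aut(\D)\times\Aut(\D)$ is a torsion-free cocompact lattice. Write $\Omega^1_Z=L_1\oplus L_2$ for the induced splitting. Let $\iota$ be an involution of $Z$ that exchanges $L_1$ and $L_2$. Near a fixed point, $\iota$ exchanges two suitable product coordinates, so $Z/\iota$ is smooth.

\begin{prop}\label{prop:conic}
Assume that there is an $\iota$-invariant tensor $q\in H^0(Z,L_1\otimes L_2)\subset H^0(Z,\Sym^2\Omega^1_Z)$ with smooth zero divisor. Then there is a smooth projective threefold $X$ with a morphism $X\to Z/\iota$ whose general fiber is $\P^1$, and a regular foliation by curves on $X$ without rational leaves.
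\end{prop}

\begin{proof}
Let $x_1,x_2$ be local product coordinates on $Z$, with conjugate coordinates $p_1,p_2$ on the cotangent bundle. Let $Y$ be the closure of the hypersurface $p_1p_2=q$ in the $\P^1\times\P^1$-bundle that compactifies $L_1\oplus L_2$. The affine part of $Y$ is smooth. The canonical symplectic form restricts to it with kernel spanned by
$$
v=p_2\,\partial_{x_1}+p_1\,\partial_{x_2}+q_{x_1}\partial_{p_1}+q_{x_2}\partial_{p_2}.
$$
This field has no zeros on $Y$, because $q$ and $dq$ have no common zero. Near $p_1=\infty$, the functions $x_1$, $x_2$ and $u=1/p_1$ are coordinates on $Y$, and
$$
uv=u^2q\,\partial_{x_1}+\partial_{x_2}-u^3q_{x_1}\partial_u .
$$
The situation near $p_2=\infty$ is symmetric. So $Y$ is smooth and has a regular foliation, which is preserved by the lift of $\iota$. No leaf lies in a fiber of $Y\to Z$, and $Z$ contains no rational curve. Hence no leaf is rational.

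In coordinates exchanged by $\iota$, the fixed points in $Y$ are given by $x_1=x_2$ and $p_1=p_2\ne\infty$. There $v$ is $\iota$-invariant, and the $(-1)$-eigenspace in $T_Y$ has dimension two. So there is a flow box with $v=\partial_\zeta$ and $\iota(\zeta,y_1,y_2)=(\zeta,-y_1,-y_2)$. Blow up the fixed curve, and let $X$ be the quotient of the blow-up by $\iota$. Both operations affect only the coordinates $y_1,y_2$. Thus $X$ is smooth, the induced foliation is regular, and the branch divisor is invariant.

If $X$ had a rational leaf, all its leaves would be rational by Fact~\ref{fact:reeb}. A general one would miss the branch divisor and lift to a rational leaf in $Y$, which is impossible.
\end{proof}

For example, the proposition applies to $Z=C\times C$ with the exchange of the factors, since the tensors $\omega\boxtimes\omega$, $\omega\in H^0(C,K_C)$, have no common zero.

If $Z/\iota$ were rational in the setting of Proposition~\ref{prop:conic}, then $X$ would be rationally connected, and Touzet's conjecture would be false. D\v{z}ambi\'c and Roulleau found quotients $Z/\iota$ with no nonzero holomorphic $1$- or $2$-forms and with finite fundamental group, but theirs are of general type \cite{DR14}.

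\begin{question}
Can the quotient of a smooth compact bidisc quotient by an involution exchanging the two factors be a rational surface?
\end{question}

\begin{question}
Does Theorem~\ref{thm:touzet} hold for every rationally connected manifold that carries a log canonical pair $(X,\Delta)$ with $K_X+\Delta\equiv0$?
\end{question}

\end{document}
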